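\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{A uniform lower bound for harmonic LCM patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_k(N)$ be the largest harmonic sum of a subset of $\{1,\dots,N\}$ in which no $k$ distinct elements have all their pairwise least common multiples equal. Tang and Zhang proved that $f_k(N)\ge(\log N)^{c_k-o(1)}$ for fixed $k$, where $1-c_k\sim(\log k)/(2k)$. We remove the factor $\log k$ and obtain a bound that is uniform in $k$: for all sufficiently large $k$ and all $N\ge3$,
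$$
f_k(N)\gg(\log N)^{1-1.62/k},
$$
with an absolute implied constant. This statement becomes false if $1.62$ is replaced by any number less than $1$. We also improve the exponent $c_k$ for each $k\ge3$. As a consequence of the main bound, the Erd\H{o}s--Szemer\'edi $k$-sunflower-free capacity is at least $2-1.62/k$ for large $k$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and background}
Let $k\ge3$. Distinct positive integers $a_1,\dots,a_k$ form an \emph{LCM-$k$-tuple} if $\lcm(a_i,a_j)$ takes a single value as $\{i,j\}$ ranges over the pairs of distinct indices. A set containing no such tuple is \emph{LCM-$k$-free}. Write $[N]:=\{1,\dots,N\}$ and
\[
f_k(N):=\max\left\{\sum_{a\in A}\frac1a:\ A\subseteq[N]\text{ is LCM-$k$-free}\right\}.
\]
The following question of Erd\H{o}s~\cite{Er70} is Problem~\#856 in Bloom's collection~\cite{EP856}.

\begin{prob}\label{prob:856}
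How large is $f_k(N)$?
\end{prob}

Erd\H{o}s showed that $f_k(N)\ll_k\log N/\log\log N$. Tang and Zhang~\cite[Theorem~1.2]{TZ} proved that, for fixed $k$,
\begin{equation}\label{eq:TZ}
f_k(N)\ge(\log N)^{c_k-o(1)},\qquad c_k:=\frac{k-2}{e((k-2)!)^{1/(k-2)}}.
\end{equation}
Chojecki~\cite{Ch26} and Luo, Yang and Zhu~\cite{LYZ} then showed that the exponent
\[
\gamma_k:=\lim_{N\to\infty}\frac{\log f_k(N)}{\log\log N}
\]
exists, and described it by variational formulas. The explicit lower bounds in~\cite{LYZ} coincide with those of~\cite{TZ}. They are $\gamma_3>\log1.551=0.438\ldots$ and
\[
\gamma_k\ge c_k=1-\left(\frac12+o(1)\right)\frac{\log k}{k}\qquad(k\to\infty).
\]
To our knowledge these have not been improved.

\subsection{A uniform lower bound}
Our main result removes the factor $\log k$. It also allows $k$ to depend on $N$ in an arbitrary way. Put
\[
\beta_0:=\frac73\log2=1.617\ldots\,.
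\]

\begin{thm}\label{thm:main}
For every $\beta>\beta_0$ there are $c>0$ and $k_0$ such that
\begin{equation}\label{eq:main}
f_k(N)\ge c\,(\log N)^{1-\beta/k}\qquad\text{for all }k\ge k_0\text{ and }N\ge3.
\end{equation}
In particular, $\gamma_k\ge1-(\beta_0+o(1))/k$ as $k\to\infty$. Moreover,
\begin{equation}\label{eq:allk}
f_k(N)\gg(\log N)^{1-3/(k-2)}\qquad\text{for all }k\ge3\text{ and }N\ge3,
\end{equation}
with an absolute implied constant.
\end{thm}

The dependence on $k$ in \eqref{eq:main} is best possible, and the constant $\beta_0$ is within a factor $1.62$ of the optimum.

\begin{thm}\label{thm:optimal}
If \eqref{eq:main} holds for some $\beta$, some $c>0$ and some $k_0$, then $\beta\ge1$.
\end{thm}

We use the prime bucketing of Tang and Zhang. Their integers have exactly $k-2$ prime factors in each bucket. This costs a factor of order $\sqrt k$ per bucket, which is the source of the $\log k$. We allow any number of prime factors up to a threshold slightly below $k$, and record these numbers in a vector, the \emph{profile} of the integer. After a preliminary reduction, the profiles of an LCM-$k$-tuple have an average that is less than $1$ below their maximum in every coordinate. We show that such configurations can be excluded at the cost of a factor of about $2^{7/3}$ per bucket, whatever the value of $k$.

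The profiles are chosen by the standard method of random selection and deletion. Error-correcting codes on vectors of this kind are known as multiset codes; see Kova\v{c}evi\'c and Tan~\cite{KT18}. We do not impose a minimum distance, and instead count the forbidden configurations directly.

For small $k$, Theorem~\ref{thm:main} is weaker than \eqref{eq:TZ}. Two short constructions show that $c_k$ is never the true exponent.

\begin{thm}\label{thm:small}
We have $\gamma_3\ge1/2$, and
\[
\gamma_k\ge c_k\left(1-2^{5-2k}\right)^{-1/(2k-4)}>c_k\qquad(k\ge4).
\]
\end{thm}

For instance, $\gamma_4>0.537$, whereas $c_4=0.520\ldots$. The set system used for $k=3$ is the cancellative family of Tolhuizen~\cite{To00} (see also~\cite[Section~11]{Fu12}). In that case our only contribution is to apply it to Problem~\ref{prob:856}.

\subsection{Connections with the sunflower problem}
A \emph{$k$-sunflower} consists of $k$ distinct sets with equal pairwise intersections, and a \emph{$k$-cosunflower} consists of $k$ distinct sets with equal pairwise unions. Let $F_k(n)$ be the largest size of a $k$-sunflower-free family of subsets of $[n]$, and let $\mu_k^{\mathrm S}:=\lim_{n\to\infty}F_k(n)^{1/n}$. Tang and Zhang~\cite[Theorems~1.5 and~1.6]{TZ} proved that
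\begin{equation}\label{eq:mu}
\log\mu_k^{\mathrm S}\le\gamma_k\le\mu_k^{\mathrm S}-1.
\end{equation}
The first inequality can never give an exponent above $\log2$, so it is of no help for large $k$. The second turns Theorem~\ref{thm:main} into a bound for set systems.

\begin{cor}\label{cor:mu}
As $k\to\infty$, we have $\mu_k^{\mathrm S}\ge2-(\beta_0+o(1))/k$.
\end{cor}

This improves the bound $2-O((\log\log k)/k)$ of Deuber, Erd\H{o}s, Gunderson, Kostochka and Meyer~\cite{DEGKM97}.

In the other direction, Buci\'c, He and Lee~\cite{BHL} recently proved the Erd\H{o}s--Szemer\'edi sunflower conjecture in the form $\mu_k^{\mathrm S}\le2-1/(16k^3)$. Della Fiore sharpened this to $\mu_k^{\mathrm S}\le2-2/(ek^2)$ and $\mu_3^{\mathrm S}<1.8505$; see Costa and Della Fiore~\cite[Theorem~1.1]{CDF}. By \eqref{eq:mu} and our results,
\begin{equation}\label{eq:state}
\frac12\le\gamma_3<0.8505,\qquad
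\frac{2}{ek^2}\le1-\gamma_k\le\frac{\beta_0+o(1)}{k}.
\end{equation}

We have not closed the gap in \eqref{eq:state}. Theorem~\ref{thm:optimal} does not do so, because in its proof $k$ grows with $N$. The next proposition gives two further reasons to expect that $1/k$ is the right order. It follows from Erd\H{o}s's double counting; for fixed $k$, part~(a) is already noted in the discussion at~\cite{EP856}. Let $\sigma_k(t)$ be the largest size of a $k$-sunflower-free family of $t$-element sets.

\begin{prop}\label{prop:upper}
Write $L:=\log\log N$.
\begin{enumerate}
\item[(a)] There is an absolute constant $c>0$ such that, uniformly for $3\le k\le L$,
\[
f_k(N)\ll(\log N)^{1-c/(k\log(2L/k))}.
\]
\item[(b)] Fix $k\ge3$. If $\sigma_k(t)\le K^t$ for all $t\ge1$, then $\gamma_k\le1-1/K$.
\end{enumerate}
\end{prop}

The Erd\H{o}s--Rado conjecture~\cite{ErRa60} asserts that some $K=K(k)$ is admissible in~(b). Its strong form, with $K=O(k)$, would combine with Theorem~\ref{thm:main} to give $1-\gamma_k\asymp1/k$. A preprint of OpenAI proving the Erd\H{o}s--Rado conjecture is reported in~\cite{CDF}. We do not know how its constant depends on $k$, and we make no use of it.

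\begin{prob}
Does $k(1-\gamma_k)$ tend to a positive limit as $k\to\infty$?
\end{prob}

Section~\ref{sec:preliminaries} contains notation and the analytic estimates. In Section~\ref{sec:clusters} we construct the sets of profiles, and in Section~\ref{sec:lower} we use them to prove Theorem~\ref{thm:main}. Theorem~\ref{thm:optimal} and Proposition~\ref{prop:upper} are proved in Section~\ref{sec:upper}, and Theorem~\ref{thm:small} in Section~\ref{sec:small}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation and asymptotic conventions}
Logarithms are natural, $N\ge3$, and $L:=\log\log N$. The letter $p$ denotes a prime, and $\omega(n)$ counts the distinct prime factors of $n$. Constants implied by $O$, $\ll$ and $\gg$ are absolute unless a subscript indicates otherwise. In particular, they do not depend on $k$.

For a real $B>0$ and an integer $h\ge1$, let
\[
\Pi(B,h):=e^{-B}\sum_{j=0}^h\frac{B^j}{j!}
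\]
be the probability that a Poisson variable of mean $B$ is at most $h$. It decreases with $B$. A Poisson variable of integer mean $h$ has median $h$ (see~\cite{Ch94}), so
\begin{equation}\label{eq:median}
\Pi(B,h)\ge\frac12\qquad(B\le h).
\end{equation}

\subsection{Auxiliary analytic estimates}
We first estimate the harmonic sum of the integers that have few prime factors in each bucket.

\begin{lem}\label{lem:buckets}
Let $B\ge1$ be real and $h\ge1$ an integer. There are disjoint finite sets of primes $P_1,\dots,P_m$, with $1\le m\le L/B+O(1)$, for which the following holds. If $\mathcal N$ is the set of products of distinct primes from $P_1\cup\dots\cup P_m$ having at most $h$ prime factors in each $P_i$, then
\[
\sum_{n\in\mathcal N\cap[N]}\frac1n\gg\Pi(B,h)^m\log N.
\]
\end{lem}

\begin{proof}
By Mertens' estimates there is an absolute $C\ge1$ such that $\sum_{p\le y}(\log p)/p\le C\log y$ for all $y\ge1$. Set $y:=N^{1/(2C)}$. If $y<2$, then $N$ is bounded, and we may take $m=1$, $P_1=\varnothing$ and $\mathcal N=\{1\}$. So assume $y\ge2$.

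Going through the primes up to $y$ in increasing order, cut them into consecutive runs $P_1,\dots,P_m$, making each run as long as possible subject to having harmonic sum at most $B$. For $2\le i\le m$ let $p_i:=\min P_i$. Then $P_{i-1}$ has harmonic sum greater than $B-1/p_i\ge1/2$. It follows that $\log p_i\ge\sum_{p<p_i}1/p\ge(i-1)/2$, and so $\sum_{i\ge2}1/p_i=O(1)$. Therefore
\[
(m-1)B\le\sum_{p\le y}\frac1p+O(1)\le L+O(1),
\]
which gives the bound on $m$.

Form a random squarefree integer $R$ by including each prime $p\le y$ independently with probability $1/(p+1)$. Each possible value $n$ has probability $1/(nZ)$, where
\[
Z:=\prod_{p\le y}\left(1+\frac1p\right)\gg\log y\gg\log N.
\]
The event $p\mid R$ has the same probability as the event that a Poisson variable of mean $\log(1+1/p)\le1/p$ is positive. Hence the number of prime factors of $R$ in $P_i$ is stochastically dominated by a Poisson variable of mean $B$. By independence,
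\[
\Pr(R\in\mathcal N)\ge\Pi(B,h)^m.
\]
The set $\mathcal N$ is closed under taking divisors, so the injection $n\mapsto n/p$ shows that $p$ divides $R$ with probability at most $1/p$, conditionally on $R\in\mathcal N$. The conditional mean of $\log R$ is thus at most $C\log y=\frac12\log N$. By Markov's inequality,
\[
\Pr(R\in\mathcal N\cap[N])\ge\tfrac12\Pi(B,h)^m.
\]
Multiplying by $Z$ proves the lemma.
\end{proof}

For the upper bounds we need the following consequence of the Sathe--Selberg theorem.

\begin{lem}[{\cite[Lemma~2.2]{TZ}}]\label{lem:SS}
Let $H_t(N)$ be the sum of $1/n$ over the squarefree $n\le N$ with $\omega(n)=t$. For all sufficiently large $N$, and uniformly for integers $1\le t\le L/2$, we have $H_t(N)\gg L^t/t!$.
\end{lem}

\section{Cluster-free sets of lattice points}\label{sec:clusters}

The parameter $k$ does not appear in this section.

\begin{defn}[Cluster]\label{defn:cluster}
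A set of $s\ge2$ distinct points $x^{(1)},\dots,x^{(s)}\in\Z^m$ is a \emph{cluster} if the points have the same coordinate sum and there is a probability vector $(\lambda_1,\dots,\lambda_s)$ such that
\[
\max_{1\le j\le s}x_i^{(j)}-\sum_{j=1}^s\lambda_jx_i^{(j)}<1\qquad\text{for every }i\in[m].
\]
A set is \emph{cluster-free} if none of its subsets is a cluster.
\end{defn}

\begin{prop}\label{prop:free}
Let $m\ge1$ and let $\nu$ be a finite nonnegative measure on $\Z^m$ with finite support. There is a cluster-free set $S\subseteq\Z^m$ such that
\[
\nu(S)\gg m^{-2}\,2^{-7m/3}\,\nu(\Z^m).
\]
\end{prop}

\subsection{Counting small clusters}
We begin with an estimate for a weighted count of the lattice points below a hyperplane.

\begin{lem}\label{lem:halfspace}
Let $w_1\ge1$, let $w_2,\dots,w_s\ge0$, and let $\theta\ge0$. Then
\[
\sum_{\substack{d\in\Z_{\ge0}^s\\ w\cdot d\le\theta}}2^{\,w\cdot d-(d_1+\dots+d_s)}\le2^{\theta+s-1}.
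\]
\end{lem}

\begin{proof}
Fix $d_2,\dots,d_s$ for which some value of $d_1$ is allowed, and let $n$ be the largest such value. For $0\le d_1\le n$ we have
\[
w\cdot d\le\theta-w_1(n-d_1)\le\theta-n+d_1.
\]
The sum over $d_1$ is therefore at most
\[
(n+1)2^{-n}\,2^{\theta-(d_2+\dots+d_s)}\le2^{\theta-(d_2+\dots+d_s)}.
\]
Summing over $d_2,\dots,d_s\ge0$ gives the result.
\end{proof}

For $2\le s\le6$, let $\mathcal T_s$ be the set of $m\times s$ matrices $(d_{ij})$ of nonnegative integers which have equal column sums and satisfy
\begin{equation}\label{eq:rows}
\sum_{j=1}^s\lambda_jd_{ij}<1\qquad\text{for every }i\in[m]
\end{equation}
for some probability vector with $\lambda_1\ge\dots\ge\lambda_s\ge0$. Let $\mathcal T_7$ be the set of all $m\times7$ matrices of nonnegative integers whose column sums are less than $m$.

\begin{lem}\label{lem:count}
For $2\le s\le7$ we have $|\mathcal T_s|\ll\left(m^22^{7m/3}\right)^{s-1}$.
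\end{lem}

\begin{proof}
Let $\mathcal R\subseteq\Z_{\ge0}^s$, and let $z_1,\dots,z_s>0$ have product $1$. A matrix with equal column sums satisfies $\prod_{i,j}z_j^{d_{ij}}=1$. Hence the number of $m\times s$ matrices with equal column sums and all rows in $\mathcal R$ is at most
\begin{equation}\label{eq:gf}
G(z)^m,\qquad\text{where}\quad G(z):=\sum_{d\in\mathcal R}z_1^{d_1}\cdots z_s^{d_s}.
\end{equation}

\smallskip\noindent
\emph{The case $s=2$.} Since $\lambda_1\ge1/2$, a row $d$ satisfying \eqref{eq:rows} either has $d_1=0$ or equals $(1,0)$. For this set of rows,
\[
G\left(2,\tfrac12\right)=2+2=4<2^{7/3}.
\]

\smallskip\noindent
\emph{The case $s=3$.} The vector $\lambda$ is a convex combination of $(1,0,0)$, $(\frac12,\frac12,0)$ and $(\frac13,\frac13,\frac13)$. So each row satisfies at least one of
\[
d_1<1,\qquad d_1+d_2<2,\qquad d_1+d_2+d_3<3.
\]
It therefore has one of the forms $(0,a,b)$, $(1,0,b)$, $(1,1,0)$, $(2,0,0)$, with $a,b\ge0$. For this set of rows,
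\[
G(z)=\frac1{(1-z_2)(1-z_3)}+\frac{z_1}{1-z_3}+z_1z_2+z_1^2\qquad(z_2,z_3<1),
\]
and $G(2,\frac34,\frac23)=12+6+\frac32+4<24<2^{14/3}$.

\smallskip\noindent
\emph{The cases $s=4,5,6$.} We round the weights, so that only polynomially many choices have to be considered. Put
\[
a_j:=\lfloor12m\lambda_j\rfloor,\qquad Q:=\sum_{j=1}^sa_j,\qquad w_j:=\frac{sa_j}{Q}.
\]
Then $Q\ge12m-6\ge6m$. Also $\sum_jw_j=s$, and $w_1\ge1$ because $w_1$ is the largest of the $w_j$. By \eqref{eq:rows}, each row satisfies
\[
w\cdot d\le\frac{12ms}{Q}\le s+\frac{6s}{Q}\le s+\frac6m.
\]
Fix $(a_1,\dots,a_s)$ and take $z_j:=2^{w_j-1}$; these numbers have product $1$. Lemma~\ref{lem:halfspace} with $\theta=s+6/m$, together with \eqref{eq:gf}, bounds the number of matrices by $2^{(2s-1)m+6}$. Summing over $(a_1,\dots,a_s)$, we obtain
\[
|\mathcal T_s|\le(12m+1)^s\,2^{(2s-1)m+6}.
\]
This suffices, since $s\le2(s-1)$ and $2s-1\le\frac73(s-1)$ for $s\ge4$.

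\smallskip\noindent
\emph{The case $s=7$.} There are $\binom{2m-1}{m}\le4^m$ choices for each column, so $|\mathcal T_7|\le2^{14m}=(2^{7m/3})^6$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:free}}

\begin{proof}
For $2\le s\le7$, call an $s$-element subset of $\Z^m$ \emph{forbidden} if it has the form $\{u-d^{(1)},\dots,u-d^{(s)}\}$, where $u\in\Z^m$ and $d^{(1)},\dots,d^{(s)}$ are the columns of a matrix in $\mathcal T_s$. A given point lies in at most $s|\mathcal T_s|$ forbidden sets of size $s$, because the matrix and the position of the point determine $u$.

\begin{claim}\label{claim:forbidden}
Every cluster contains a forbidden set.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:forbidden}]
Order the points $x^{(1)},\dots,x^{(s)}$ of the cluster so that $\lambda_1\ge\dots\ge\lambda_s$. Let $u$ be their coordinatewise maximum. The matrix with columns $u-x^{(j)}$ has nonnegative integer entries and equal column sums, and it satisfies \eqref{eq:rows}. If $s\le6$, the cluster is itself forbidden. In general, summing \eqref{eq:rows} over $i$ shows that the common column sum is less than $m$. So if $s\ge7$, any seven of the points form a forbidden set.
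\end{proof}

Let $\rho:=c\,m^{-2}2^{-7m/3}$, where $c\in(0,1)$ is a small absolute constant. Select each point in the support of $\nu$ independently with probability $\rho$. Let $S$ consist of the selected points that lie in no forbidden set all of whose points are selected. By Claim~\ref{claim:forbidden}, $S$ is cluster-free.

Given that a point is selected, Lemma~\ref{lem:count} bounds the probability that it is excluded from $S$ by
\[
\sum_{s=2}^7s|\mathcal T_s|\rho^{s-1}\ll\sum_{s=2}^7c^{s-1}.
\]
This probability is at most $1/2$ if $c$ is small enough. The expectation of $\nu(S)$ is then at least $\frac12\rho\,\nu(\Z^m)$, and some outcome attains this value or more.
\end{proof}

\section{An unconditional lower bound}\label{sec:lower}

Let $P_1,\dots,P_m$ be disjoint sets of primes. If $n$ is a product of distinct primes from their union, its \emph{profile} is the vector $x(n)\in\Z^m$ given by
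\[
x_i(n):=|\{p\in P_i:\ p\mid n\}|.
\]

\begin{lem}\label{lem:profile}
Let $h\ge1$ and $\ell:=h+2$. Suppose that $n_1,\dots,n_\ell$ are products of distinct primes from $P_1\cup\dots\cup P_m$ and form an LCM-$\ell$-tuple. If $\omega(n_1)=\dots=\omega(n_\ell)$ and $x_i(n_j)\le h$ for all $i,j$, then the set $\{x(n_1),\dots,x(n_\ell)\}$ is a cluster.
\end{lem}

\begin{proof}
Let $M$ be the common pairwise least common multiple, and let $D_j$ be the set of primes dividing $M/n_j$. The sets $D_j$ are pairwise disjoint. Write $u:=x(M)$ and $d_{ij}:=|D_j\cap P_i|$, so that
\[
x_i(n_j)=u_i-d_{ij},\qquad\sum_{j=1}^\ell d_{ij}\le u_i.
\]
Fix $i$. All primes in $D_2\cup\dots\cup D_\ell$ divide $n_1$. If every $d_{ij}$ were positive, we would therefore have $x_i(n_1)\ge\ell-1>h$. Hence some $d_{ij}$ is zero, and $u_i=\max_jx_i(n_j)\le h$. Consequently
\[
\max_jx_i(n_j)-\frac1\ell\sum_{j=1}^\ell x_i(n_j)=\frac1\ell\sum_{j=1}^\ell d_{ij}\le\frac h\ell<1.
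\]
If all the profiles were equal, they would equal $u$, and every $n_j$ would equal $M$. So there are at least two distinct profiles. They have the same coordinate sum $\omega(n_1)$. Giving each one a weight proportional to its multiplicity verifies Definition~\ref{defn:cluster}.
\end{proof}

Both parts of Theorem~\ref{thm:main} will follow from the next estimate.

\begin{prop}\label{prop:master}
Let $k,h$ be integers and $B$ a real number with $1\le B\le h\le k-2$. For every $N\ge3$,
\[
f_k(N)\gg\frac{k-1-h}{k}\left(1+\frac LB\right)^{-3}(\log N)^{1-(\beta_0-\log\Pi(B,h))/B}.
\]
\end{prop}

\begin{proof}
\textbf{1. Prime bucketing.}
Take $P_1,\dots,P_m$ and $\mathcal N$ from Lemma~\ref{lem:buckets}.

\medskip\noindent
\textbf{2. A congruence condition.}
Fixing the value of $\omega(n)$ would lose a factor that grows with $k$, so we fix only its residue class modulo
\[
q:=\left\lfloor\frac{hm}{k-1-h}\right\rfloor+1\le\frac{km}{k-1-h}.
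\]
There is a set $A_0\subseteq\mathcal N\cap[N]$ on which $\omega$ is constant modulo $q$ and which carries at least a proportion $1/q$ of the harmonic sum of $\mathcal N\cap[N]$.

\medskip\noindent
\textbf{3. Selecting the profiles.}
For $x\in\Z^m$, let $\nu(\{x\})$ be the harmonic sum of the elements of $A_0$ with profile $x$. Let $S$ be the cluster-free set given by Proposition~\ref{prop:free}, and define
\[
A:=\{n\in A_0:\ x(n)\in S\}.
\]

\begin{claim}\label{claim:free}
The set $A$ is LCM-$k$-free.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:free}]
Suppose that $n_1,\dots,n_k\in A$ form an LCM-$k$-tuple with common least common multiple $M$. Let $D_j$ be the set of primes dividing $M/n_j$, and label the integers so that $|D_1|$ is smallest. The sets $D_2,\dots,D_k$ are disjoint sets of prime factors of $n_1$, so
\[
\sum_{j=2}^k|D_j|\le\omega(n_1)\le hm.
\]
The numbers $|D_j|=\omega(M)-\omega(n_j)$ are congruent modulo $q$. Thus $|D_j|\ne|D_1|$ implies $|D_j|\ge q$, and the number of such indices is at most $hm/q<k-1-h$. Hence at least $h+2$ of the $n_j$ have the same number of prime factors. By Lemma~\ref{lem:profile}, the profiles of any $h+2$ of these form a cluster in $S$, a contradiction.
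\end{proof}

\noindent
\textbf{4. The harmonic sum.}
Combining the three steps and using $2^{7/3}=e^{\beta_0}$, we find that
\[
f_k(N)\ge\sum_{n\in A}\frac1n\gg\frac{k-1-h}{k\,m^3}\left(e^{-\beta_0}\Pi(B,h)\right)^m\log N.
\]
By \eqref{eq:median}, the base of the $m$th power lies between $2^{-10/3}$ and $1$. Since $m\le L/B+O(1)$ and $e^L=\log N$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every $\varepsilon>0$ we have
\begin{equation}\label{eq:absorb}
(1+L/B)^{-3}\gg_\varepsilon e^{-\varepsilon L/B}=(\log N)^{-\varepsilon/B}.
\end{equation}
Given $\beta>\beta_0$, choose $\varepsilon\in(0,1/4)$ with $(\beta_0+2\varepsilon)/(1-2\varepsilon)\le\beta$, and set
\[
h:=\lfloor(1-\varepsilon)k\rfloor,\qquad B:=(1-2\varepsilon)k.
\]
Chebyshev's inequality shows that $\Pi(B,h)\to1$ as $k\to\infty$. So, for $k$ sufficiently large in terms of $\varepsilon$,
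\[
1\le B\le h\le k-2,\qquad\frac{k-1-h}{k}\ge\frac\varepsilon2,\qquad-\log\Pi(B,h)\le\varepsilon.
\]
Proposition~\ref{prop:master} and \eqref{eq:absorb} now give, for all $N\ge3$,
\[
f_k(N)\gg_\varepsilon(\log N)^{1-(\beta_0+2\varepsilon)/B}\ge(\log N)^{1-\beta/k}.
\]
This is \eqref{eq:main}.

For arbitrary $k\ge3$, take instead $B=h=\lceil\frac45(k-2)\rceil$. Then $1\le h\le k-2$ and $(k-1-h)/k\ge(k-2)/(5k)\ge1/15$. Apply Proposition~\ref{prop:master}, \eqref{eq:median}, and \eqref{eq:absorb} with $\varepsilon=1/20$. Since
\[
\frac54\left(\beta_0+\log2+\frac1{20}\right)<3,
\]
we obtain \eqref{eq:allk}.
\end{proof}

\section{Upper bounds via uniform sunflower-free families}\label{sec:upper}

We use two known estimates for $\sigma_k(t)$. Kostochka, R\"odl and Talysheva~\cite{KRT99} proved that
\begin{equation}\label{eq:KRT}
\sigma_k(t)=(1+o(1))k^t\qquad(t\text{ fixed},\ k\to\infty).
\end{equation}
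Bell, Chueluecha and Warnke~\cite{BCW21}, refining the work of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ21}, proved that there is an absolute constant $C\ge1$ with
\begin{equation}\label{eq:BCW}
\sigma_k(t)\le(Ck\log t)^t\qquad(k,t\ge2).
\end{equation}
The next lemma is the double-counting argument of Erd\H{o}s~\cite{Er70}, as developed in~\cite[Section~4]{TZ}. We include the proof to make clear that the implied constant is independent of $k$.

\begin{lem}\label{lem:double}
For all sufficiently large $N$, all $k\ge3$ and all integers $1\le t\le L/2$,
\[
f_k(N)\ll\frac{t!\,\sigma_k(t)}{L^t}\log N.
\]
\end{lem}

\begin{proof}
Let $A\subseteq[N]$ be LCM-$k$-free. Given $M$, consider the $t$-element sets $D$ of primes for which $M/\prod_{p\in D}p\in A$. If $k$ of these sets formed a sunflower with common intersection $E$, the corresponding elements of $A$ would have all pairwise least common multiples equal to $M/\prod_{p\in E}p$. Hence there are at most $\sigma_k(t)$ such sets, and
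\[
H_t(N)\sum_{a\in A}\frac1a\le\sum_{M\le N^2}\frac{\sigma_k(t)}M\ll\sigma_k(t)\log N.
\]
Now apply Lemma~\ref{lem:SS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Fix $t\ge1$, put $N:=\lceil\exp(\exp(tk))\rceil$, and let $k\to\infty$. Then $L/k\to t$. By \eqref{eq:main}, Lemma~\ref{lem:double} and \eqref{eq:KRT},
\[
c\,e^{-\beta t}\le\limsup_{k\to\infty}\frac{f_k(N)}{\log N}\ll\frac{t!}{t^t}\ll\sqrt t\,e^{-t}.
\]
The implied constants do not depend on $t$. Letting $t\to\infty$ gives $\beta\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
(a) Put $T:=L/k\ge1$. For bounded $T$ the assertion follows from $f_k(N)\ll\log N$, so assume that $T$ is large. With $C$ as in \eqref{eq:BCW}, let $t:=\lfloor T/(eC\log T)\rfloor$. Then $2\le t\le T\le L/3$, and
\[
\frac{t!\,\sigma_k(t)}{L^t}\le\left(\frac{tC\log T}{T}\right)^t\le e^{-t}\ll\exp\left(-\frac{L}{eCk\log(2T)}\right).
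\]
Lemma~\ref{lem:double} gives the result.

(b) We have $K\ge\sigma_k(1)=k-1\ge2$. For large $N$, the integer $t: =\lfloor L/K\rfloor$ is therefore allowed in Lemma~\ref{lem:double}, and
\[
f_k(N)\ll\frac{t!}{t^t}\log N\ll\sqrt L\,(\log N)^{1-1/K}.\qedhere
\]
\end{proof}

\section{An improvement for every $k$}\label{sec:small}

Luo, Yang and Zhu~\cite[Theorem~1.1]{LYZ} proved that every $k$-cosunflower-free family $\mathcal G$ of $r$-element subsets of an $n$-element set, with $1\le r\le n$, satisfies
\begin{equation}\label{eq:transfer}
\gamma_k\ge\frac r{en}|\mathcal G|^{1/r}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
\emph{The case $k=3$.} We follow Tolhuizen~\cite{To00}. Take $\mathbb F_2^r$ as the ground set, so that $n=2^r$. The number of unordered bases is
\[
\frac{n^r}{r!}\prod_{i=1}^r(1-2^{-i})\ge\frac{n^r}{4\,r!}.
\]
Hence there is a family $\mathcal G$ of at least $2^{-r-2}n^r/r!$ bases that all have the same sum. If $X,Y,Z\in\mathcal G$ formed a cosunflower, the symmetric difference of $X$ and $Y$ would be a nonempty subset of $Z$ with sum zero. This is impossible because $Z$ is a basis. By \eqref{eq:transfer},
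\[
\gamma_3\ge\frac r{e\,(r!)^{1/r}}\,2^{-1-2/r},
\]
and the right side tends to $1/2$ as $r\to\infty$.

\medskip\noindent
\emph{The case $k\ge4$.} Put $h:=k-2\ge2$ and $r:=2h$. Consider a $k$-cosunflower of $r$-element sets whose union has $r+t$ elements, where $t\ge1$. The complements of the sets in their union are disjoint, so $(k-1)t\le r=2k-4$, which forces $t=1$. Thus an $r$-uniform family is $k$-cosunflower-free provided that every $(r+1)$-element set contains at most $k-1$ of its members.

For $n$ a power of $2$, define $\mathcal G_n$ on $n$ points recursively, starting from $\mathcal G_1=\varnothing$. Divide the points into two halves. Take all sets with exactly $h$ points in each half, together with a copy of $\mathcal G_{n/2}$ inside each half.

Let $U$ be a set of $2h+1$ points, and let $b\le h$ be the smaller of its two intersection sizes with the halves. If $b=0$, then $U$ contains at most $k-1$ members of $\mathcal G_n$ by induction. If $b=1$ it contains at most one member, if $1<b<h$ it contains none, and if $b=h$ it contains exactly $h+1=k-1$. So $\mathcal G_n$ is $k$-cosunflower-free.

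The recurrence $|\mathcal G_n|=\binom{n/2}{h}^2+2|\mathcal G_{n/2}|$ gives
\[
\lim_{n\to\infty}\frac{|\mathcal G_n|}{n^{2h}}=\frac1{4^h(h!)^2(1-2^{1-2h})}.
\]
Substituting into \eqref{eq:transfer}, we conclude that
\[
\gamma_k\ge\frac h{e\,(h!)^{1/h}}\left(1-2^{1-2h}\right)^{-1/(2h)}=c_k\left(1-2^{5-2k}\right)^{-1/(2k-4)}.\qedhere
\]
\end{proof}

\end{document}
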